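# Power law in the desynchronization events of coupled diode circuits: proof, tuning range and critical divergence of the exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the synchronization error of two periodically pumped diode oscillators coupled by linear feedback, for which experiments found power-law bursts with an adjustable exponent. We allow white noise of any positive strength in the shared pump, and weak noise and mismatch of size $\delta$ in the response. For the full nonlinear equations, we prove that bursts larger than $r$ have probability comparable to $(\delta/r)^\kappa$, from the noise floor up to a size independent of $\delta$. The exponent is continuous in the coupling $\epsilon$, and takes every positive value if the uncoupled circuit is chaotic. It is finite exactly below a threshold $\epsilon_*$, about 2.76 for the published components. At distance $\Delta$ from the threshold it diverges as $\Delta^{-1}\ln(1/\Delta)$, with a prefactor that we determine.

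> **Synchronized chaotic circuits occasionally fall out of step, and the sizes of these events can follow a power law whose slope depends on a resistor setting. Measurements show this over a limited range of sizes and settings. Here we derive the law from the circuit equations with noise, and find how far the slope can be tuned. Near the end of the range, a large burst requires the diodes to stay off for long intervals and to switch at precise instants. The probabilities of these two requirements fix the slope.**

## I. Introduction

Noise and mismatch can interrupt the synchronization of chaotic systems with short bursts, an effect called attractor bubbling [1,2]. It serves as a laboratory model of extreme events [3,4] and also occurs in networks [5]. De Oliveira *et al.* [6] measured the bursts in two diode circuits. They fitted densities $r^{-\alpha}$ with $\alpha=2.74$, $3.70$ and $5.67$ at couplings $\epsilon=0.5$, $0.6$ and $0.7$, and saw high-quality synchronization above $0.8$.

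Large-deviation arguments predict $\alpha=1+\kappa$, where $\kappa$ is the positive zero of a moment Lyapunov exponent [7,8]. This mechanism is rigorous for affine random recursions [9,10] and for linear equations modulated by a finite Markov chain [11,12]. Baxendale and Stroock [13] obtained related two-sided estimates for the distance between trajectories of smooth, nondegenerate stochastic flows on compact manifolds. These theorems do not cover the circuit. Its linearization is discontinuous, its noise is degenerate, its phase space is unbounded, and large bursts saturate.

Less is known about how the exponent behaves where the power law disappears. The picture of a single most unstable periodic orbit [14] suggests a simple pole. For linear stochastic systems, high moments recover the worst-case growth rate [15]. This locates the threshold but does not give the rate of divergence.

We prove the power law for the nonlinear noisy circuit, and then find the sharp asymptotics of its exponent at the threshold. The divergence has a logarithmic factor, whose coefficient is the sum of a universal timing cost and a residence cost. We know of no earlier result of this kind. The formula for $\kappa$ is the prediction of Refs. [7,8], and the threshold itself is the classical limit of stability under arbitrary switching [16,17]. Neither is claimed as new.

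## II. Circuit description

We use the component names of Ref. [6]. Voltage is measured in units of the diode threshold, 0.7 V, and time in units of $1/\omega_0$, where $\omega_0=(R_2C_2R_LC_1)^{-1/2}$. The drive voltage $x=V_{2d}$ obeys

$$\ddot x+\gamma\dot x+g(x)=F(t)+\sigma\dot W,\qquad g(x)=\operatorname{sgn}(x)\max(|x|-1,0).\tag{1}$$

Here $\gamma=1/(R_1C_1\omega_0)$, and $F$ is the sinusoidal pump, of period $P$. We have added white noise of fixed strength $\sigma>0$ to the generator, which feeds both circuits. We write $z=(x,v)$ with $v=\dot x$, and call $|x|\le1$ the *dead zone*.

The feedback raises the damping of the error to

$$c=\gamma+\frac{\epsilon}{R_2C_1\omega_0}\approx0.0595+0.1863\,\epsilon.\tag{2}$$

Let $\xi\in\mathbb R^2$ be the scaled difference between the response and drive states. We give the diode current the same sign in both circuits (the response equation of Ref. [6] is printed with the opposite sign). Then

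$$d\xi=\big[\mathsf A_0\xi-\big(g(x+\xi_1)-g(x)\big)\mathbf j+\delta\,m\big]dt+\delta\,\mathbf j\,dB,\qquad \mathsf A_a=\begin{pmatrix}0&1\\-a&-c\end{pmatrix},\tag{3}$$

with $\mathbf j=(0,1)$. The Brownian motion $B$ is independent of $W$. The mismatch $m(t,z,\xi)$ is any function that is $P$-periodic in $t$, Lipschitz in $(z,\xi)$, and satisfies $|m|\le1+|z|+|\xi|$.

The linearized error $u=(y,\dot y)$ solves

$$\ddot y+c\dot y+a(t)y=0,\qquad a(t)=\mathbf 1_{\{|x(t)|>1\}}.\tag{4}$$

Let $\Phi_t$ be its fundamental matrix, so that $\|\Phi_t^{\pm1}\|\le e^{bt}$ with $b=c+3$. Below, $C$ denotes constants that may change from line to line. They never depend on $\delta$, on the burst size, or on the small parameter $\ell$ of Sec. III D.

We need four properties of the drive.

**Confinement.** Since $|x-g(x)|\le1$,

$$z_t=e^{\mathsf Dt}z_0+\zeta_t,\tag{5}$$

where $\mathsf D$ is the stable matrix of $\ddot x+\gamma\dot x+x=0$. The maximum of $|\zeta|$ over a unit time interval has a Gaussian tail, uniformly in the interval and in $z_0$.

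**Densities.** The bound of Delarue and Menozzi [18] for Lipschitz drifts gives, for $t\le P$, a transition density at most

$$Ct^{-2}\exp\big[-(x-\bar x_t)^2/Ct^3-(v-\bar v_t)^2/Ct\big],$$

where $(\bar x,\bar v)$ is the noise-free solution. Hence $z_P$ has a bounded density, and $x_t$ has density at most $C(1+t^{-3/2})$ for all $t>0$. Both bounds are uniform in the initial state and phase.

**Steering.** The drive can follow any prescribed smooth path.

**Lemma 1.** *Let $1/R\le T\le R$. Let $\psi_{z,z'}$ be a measurable family of paths on $[0,T]$, of $C^2$ norm at most $R$, with $(\psi,\dot\psi)$ going from $z$ to $z'$. For every $\eta>0$ and every initial phase,*

$$\mathbb P_z\big(z_T\in dz',\ \|x-\psi_{z,z'}\|_{C^1}<\eta\big)\ge dz'/C(R,\eta).$$

*Proof.* For $\ddot x=\sigma\dot W$, the path is the cubic interpolating its end states plus an independent centered Gaussian process. The difference between $\psi$ and that cubic has bounded Cameron–Martin norm, which gives the claim in this case. The Girsanov exponent for Eq. (1) contains one stochastic integral, $\int(F-\gamma v-g(x))\,dv$. Itô's formula and integration by parts show that it is bounded on $C^1$-bounded sets of paths. ∎

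**Returns.** Choose a norm $\|\cdot\|_*$ in which $e^{\mathsf DP}$ contracts by a factor $\theta_0<1$. By Eq. (5), for each $k$,

$$\mathbb E_z\|z_P\|_*^k\le[(1+\theta_0)/2]^k\|z\|_*^k$$

outside some ball $K$ centered at $0$. Let $\tau=\tau_1<\tau_2<\cdots$ be the positive multiples of $P$ at which $z\in K$. For large $k$, the time $\tau$ has an exponential moment of any order fixed in advance, uniformly on $K$. We work with exponents $q\le Q$, for arbitrary fixed $Q$, and choose $K$ so that all moments used below are finite.

With Lemma 1, Harris' theorem [19] shows that $z_{nP}$ converges in total variation to a unique stationary law, uniformly on $K$. The transverse Lyapunov exponent $\lambda=\lim t^{-1}\ln\|\Phi_t\|$ therefore exists almost surely and is constant.

## III. Statistics of the error signal

### A. Results

A *stationary regime* is an invariant law of $(z,\xi)$ sampled once per period. We measure bursts by $X=\max_{0\le t\le P}|\xi_t|$. Changing to the $L^1$ voltage norm of Ref. [6] affects only constants. Define

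$$\Lambda(q)=\limsup_{t\to\infty}\frac1t\ln\mathbb E_0\|\Phi_t\|^q,\qquad \kappa=\sup\big(\{0\}\cup\{q>0:\Lambda(q)<0\}\big).$$

The function $\Lambda$ is finite and convex, with $\Lambda(0)=0$. Thus $\kappa$ is its unique positive zero whenever $0<\kappa<\infty$.

**Theorem 1.** *Stationary regimes exist for small $\delta$. If $0<\kappa<\infty$, there are $r_0,C>0$ such that, for all small $\delta$ and in every stationary regime,*

$$C^{-1}(\delta/r)^\kappa\le\mathbb P(X>r)\le C(\delta/r)^\kappa,\qquad\delta\le r\le r_0.\tag{6}$$

*If $\kappa=\infty$, the upper bound holds with any finite exponent, with constants depending on that exponent.*

A histogram with sufficiently wide logarithmic bins therefore follows $r^{-\alpha}$ up to constant factors, with $\alpha=1+\kappa$.

For $0<c<2$, write $c=2\cos\varphi$ with $0<\varphi<\pi/2$, and set

$$\Gamma(c)=-\ln c-(\pi-\varphi)\cot\varphi.\tag{7}$$

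This function is strictly decreasing and vanishes at $c_*\approx0.5731$. Let $\beta$ be the escape rate of the drive from the dead zone:

$$\beta=-\lim_{T\to\infty}\frac1T\ln\sup_z\mathbb P_z\big(|x_t|\le1\text{ for all }t\le T\big).$$

It satisfies $0<\beta<\infty$ and does not depend on the coupling.

**Theorem 2.** *The exponent $\kappa$ is a continuous function of $c>0$ with values in $[0,\infty]$. It is positive exactly when $\lambda<0$, and finite exactly when $c<c_*$. As $c\uparrow c_*$,*

$$\kappa\sim\Big(\frac12+\frac{\beta}{c_*}\Big)\frac{\ln(1/\Gamma(c))}{\Gamma(c)}.\tag{8}$$

For the components of Ref. [6], Eqs. (2) and (7) give $\epsilon_*\approx2.76$ and $\Gamma\approx0.551\,\Delta$ for small $\Delta=\epsilon_*-\epsilon$. Hence

$$\alpha\approx1.81\Big(\frac12+1.745\,\beta\Big)\frac{\ln(1/\Delta)}{\Delta}\qquad(\Delta\downarrow0).$$

At $\epsilon=0$, $\lambda$ is the Lyapunov exponent of the drive itself. If the drive is chaotic, then $\kappa=0$ there, and continuity shows that **every $\alpha\in(1,\infty)$ is attained**. Even without chaos, Eq. (6) holds on a nonempty interval of damping values just below $c_*$. Table I summarizes the regimes.

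**Table I.** Regimes of the noisy circuit.

| Condition | $\kappa$ | Behavior |
|---|---|---|
| $\lambda\ge0$ | $0$ | No exponential transverse contraction |
| $\lambda<0$ and $c<c_*$ | Positive and finite | Power law, $\alpha=1+\kappa$ |
| $c\ge c_*$ | $\infty$ | Tail lighter than every power |

### B. Moments of the linear amplification

We first construct a function that the linear dynamics preserves on average. The argument combines quasi-multiplicativity of matrix products [20] with the idea of an extremal norm [21].

**Lemma 2.** *For $0<q\le Q$ there are a number $\rho(q)>0$, continuous in $c$, and a Borel function $V_q$ on $K\times\mathbb R^2$ such that*

$$|u|^q/C\le V_q(z,u)\le C|u|^q,\qquad\mathbb E_zV_q(z_\tau,\Phi_\tau u)=\rho(q)V_q(z,u),\tag{9}$$

$$|V_q(z,u)-V_q(z,u')|\le C(|u|+|u'|)^{q-\theta}|u-u'|^\theta\quad\text{for }0<\theta\le\min(1,q).\tag{10}$$

*For $q<Q$, the sign of $\rho(q)-1$ is that of $q-\kappa$. Moreover,*

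$$\kappa=\sup\{q\ge0:\mathbb E_0\sup_t\|\Phi_t\|^q<\infty\}.\tag{11}$$

*Proof.* Put $M_n=\Phi_{\tau_n}$ and

$$p_n^+=\sup_{z\in K}\mathbb E_z\|M_n\|^q,\qquad p_n^-=\inf_{z\in K,\,|u|=1}\mathbb E_z|M_nu|^q,\qquad I_n=\int_K\mathbb E_z\|M_n\|^q\,dz.$$

Decompose according to the value of $\tau$ and use the density bound in the last period. This gives $p_{n+1}^+\le CI_n$.

For the reverse comparison, let $u$ and $w$ be unit vectors. The function $s\mapsto w\cdot e^{\mathsf A_0(P-s)}e^{\mathsf A_1s}u$ has derivative

$$-\big(w\cdot e^{\mathsf A_0(P-s)}\mathbf j\big)\big(e^{\mathsf A_1s}u\big)_1 .$$

This is a product of two analytic functions, neither identically zero. By compactness, the original function exceeds $1/C$ in modulus at some $s\in[P/3,2P/3]$.

Steer the drive to sit near $x=2$ before time $s$ and near $x=0$ afterwards, apart from short transitions. Taking for $w$ the top right singular vector of an arbitrary matrix $M$, Lemma 1 gives

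$$\mathbb E_z\big[|M\Phi_Pu|^q;\,z_P\in dz'\big]\ge\|M\|^q\,dz'/C\qquad(z,z'\in K).$$

Hence $p_{n+1}^-\ge I_n/C$.

The sequence $p_n^+$ is submultiplicative and $p_n^-$ is supermultiplicative. So there is $\rho$ with

$$\rho^n/C\le p_n^-\le\rho^n\le p_n^+\le C\rho^n.\tag{12}$$

In particular, $\rho=\inf(p_n^+)^{1/n}=\sup(p_n^-)^{1/n}$. Each $p_n^\pm$ is continuous in $c$, and therefore so is $\rho$. Also $\ln\rho$ is convex in $q$, with $\rho(0)=1$.

Let $\mathcal Tf(z,u)=\mathbb E_zf(z_\tau,\Phi_\tau u)$ and $f_0=\limsup_n\rho^{-n}\mathcal T^n|u|^q$. The reverse Fatou lemma gives $\mathcal Tf_0\ge\rho f_0$. Thus $\rho^{-n}\mathcal T^nf_0$ increases to a limit $V_q$ satisfying Eq. (9). Inequality (10) holds for $|u|^q$, and Eq. (12) carries it through both limits.

If $\Lambda(q)<0$, then $\sum_n\mathbb E_0\|M_n\|^q<\infty$, so $\rho(q)<1$. Conversely, if $\rho(q)<1$, then $\sup_K\mathbb E_z[e^{\eta\tau_n}\|M_n\|^q]<1$ for some $n$ and some $\eta>0$. Summing over blocks of $n$ returns gives $\mathbb E_0\sup_te^{\eta t}\|\Phi_t\|^q<\infty$, and so $\Lambda(q)<0$.

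It remains to show that $\rho(q)\le1$ forces $\rho(q')<1$ for $0<q'<q$. Otherwise convexity gives $\rho(q')=1$. Then $V_{q'}(z_{\tau_n},M_nu)$ is a martingale bounded in $L^{q/q'}$, so its limit has positive mean.

On the other hand, we can steer the drive to a point outside $K$ with $x>1$, hold it there for a long time, and bring it back. This makes $\|\Phi_\tau\|$ as small as we wish, with probability bounded below. By the conditional Borel–Cantelli lemma, the martingale halves infinitely often. Its limit is therefore zero, a contradiction.

The sign statement follows. So does Eq. (11), because a finite moment there implies $\rho(q)\le1$ by Eq. (12). ∎

### C. The power law in the nonlinear circuit

Let $\mathcal P$ be the transition operator of the full system from one return to the next. Write $\xi'=\xi_\tau$ and $h=|\xi|+\delta$, where $\xi$ is the initial error. Gronwall's inequality gives

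$$\sup_{t\le\tau}|\xi_t|\le hZ,\qquad Z=e^{b\tau}\Big(1+\sup_{t\le\tau}|B_t|+\int_0^\tau(1+|z_t|)\,dt\Big).\tag{13}$$

By the choice of $K$, all moments of $Z$ that we use are bounded.

**Lemma 3.** *The following hold, with (a)–(c) uniform in $z\in K$.*

*(a) Let $0<\theta\le\min(1/2,q)$ and $\nu=\theta/3$. For $h\le1$,*

$$|\mathcal PV_q-\rho(q)V_q|\le C(\delta^\nu h^{q-\nu}+h^{q+\nu}).$$

*(b) Given $\vartheta,R>0$, there are $A$ and $C$ such that $\mathbb P(|\xi'|\le\vartheta|\xi|)\ge1/C$ whenever $A\delta\le|\xi|\le R$.*

*(c) Given $A$ and $A'$, there is $C$ such that $\mathbb P(|\xi'|\ge A'\delta)\ge1/C$ whenever $|\xi|\le A\delta$.*

*(d) For small $\delta$, stationary regimes exist. They satisfy $\mathbb P(|\xi|>r_\infty)\le C\delta^q$ for a fixed $r_\infty$.*

*Proof.* (a) The difference $g(x+\xi_1)-g(x)-a\xi_1$ is at most $|\xi_1|$ in modulus. It vanishes unless $x$ is within $|\xi_1|$ of $\pm1$. Let $\Theta$ be the time in $[0,\tau]$ that $x$ spends within $hZ$ of $\pm1$. Gronwall's inequality gives

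$$|\xi'-\Phi_\tau\xi|\le Z^2(h\Theta+2\delta).$$

On the event $\{Z\le h^{-1/2},\ \tau\le h^{-1/6}\}$, the contribution to $\mathbb E\Theta$ is at most

$$\int_0^{h^{-1/6}}\min\{1,\,Ch^{1/2}(1+t^{-3/2})\}\,dt\le Ch^{1/3}.$$

The complement contributes at most $h^{1/2}\mathbb E\tau Z+h^{1/3}\mathbb E\tau^3$. So $\mathbb E\Theta\le Ch^{1/3}$. By Eq. (10) and the Cauchy–Schwarz inequality, the error in (a) is at most

$$Ch^q\,\mathbb E\big[Z^{q+\theta}\big(\Theta^\theta+(\delta/h)^\theta\big)\big]\le Ch^q\big(h^{\nu}+(\delta/h)^\nu\big).$$

(d) Since $|g(x+\xi_1)-g(x)-\xi_1|\le2$, Eq. (3) is the stable equation $\dot\xi=\mathsf A_1\xi$ with a bounded forcing and terms of order $\delta$. Use a norm that decays under $\mathsf A_1$. For small $\delta$, this decay absorbs the part of $m$ proportional to $|\xi|$. We obtain

$$|\xi_t|\le Ce^{-t/C}|\xi_0|+C+\delta Z_t',\tag{14}$$

where $Z'_t$ has moments of every order, bounded as $t\to\infty$ independently of the initial state. The Krylov–Bogolyubov theorem and Markov's inequality give (d).

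(b) In the first period, steer the drive to rest at a large value $x_0$ outside $K$. Hold it there for $n$ periods, then return it to $K$ in one period. Require $|B|\le1$ throughout. By the estimate behind Eq. (14), if $x_0$ is large compared with $R$ and $\delta$ is small, both circuits conduct during the hold. Then $|\xi'|\le Ce^{-n/C}|\xi|+C_n\delta$. Choose $n$ and then $A$ large.

(c) Require $\tau=P$ with a bounded drive path. Require also $|B|\le1$ up to time $P-\eta$, $|B|\le2A''$ throughout, and $B_P\ge A''$. For a small fixed $\eta$, Eqs. (3) and (13) give $|\xi'|\ge\delta[A''/2-C(A+1)]$. Take $A''$ large. ∎

*Proof of Theorem 1.* Let $\Pi$ be a stationary regime conditioned on $z\in K$. It is invariant under $\mathcal P$, so for bounded $U$,

$$\int(\mathcal PU-U)\,d\Pi=0.\tag{15}$$

*Upper bound.* Take $q=\kappa$, or any $q$ if $\kappa=\infty$. In either case $\rho(q)\le1$. Put $\theta=\min(1,q)/2$. Let $U=\min(V_q,r^q/C_0)$, where $V_q\ge|\xi|^q/C_0$. For $A\delta\le r\le r_1\le1/2$ and $A$ large, the drift $\mathcal PU-U$ satisfies three bounds:

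- It is nonpositive for $|\xi|\ge r$, where $U$ is maximal.
- It is at most $-r^q/C$ for $r\le|\xi|<2r$, by Lemma 3(b).
- It is at most $C(\delta^\nu h^{q-\nu}+h^{q+\nu})$ for $|\xi|<r$, by concavity of the minimum and Lemma 3(a).

Let $\Sigma=\sup_{A\delta\le r\le r_1}r^q\,\Pi(r\le|\xi|<2r)$, which is finite. Insert the three bounds in Eq. (15) and sum over dyadic annuli:

$$\Sigma\le C(A\delta)^q+C(A^{-\nu}+r_1^\nu)\Sigma.$$

Here $C$ does not depend on $A$ or $r_1$. Fixing $A$ large and $r_1$ small gives $\Sigma\le C\delta^q$.

Now repeat the argument at $r=r_1$, applying Lemma 3(b) on the whole range $r_1\le|\xi|\le r_\infty$. This gives $\Pi(r_1\le|\xi|\le r_\infty)\le C\delta^q$. With Lemma 3(d),

$$\Pi(|\xi|>r)\le C(\delta/r)^q,\qquad r\le1.\tag{16}$$

Every pump period lies between two consecutive returns. Kac's formula and Eqs. (13) and (16) therefore give

$$\mathbb P(X>r)\le C\int\mathbb E\big[\tau\mathbf 1_{\{hZ>r\}}\big]\,d\Pi\le C\int\min\{1,(h/r)^{q+1}\}\,d\Pi\le C(\delta/r)^q.$$

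*Lower bound.* We add a correcting power, in the spirit of Ref. [13]:

$$H=V_\kappa-C_1\delta^\nu V_{\kappa-\nu}.$$

Since $\rho(\kappa-\nu)<1$, Lemma 3(a) gives

$$\mathcal PV_{\kappa-\nu}-V_{\kappa-\nu}\le-|\xi|^{\kappa-\nu}/C\qquad(A\delta\le|\xi|\le r_2)$$

for $A$ large and $r_2$ small. For large $C_1$, it follows that $\mathcal PH-H\ge-C|\xi|^{\kappa+\nu}$ in this range.

By Eq. (16), we can enlarge $A$ so that $\Pi(|\xi|\le A\delta)\ge1/2$. Then enlarge $C_1$ so that $H\le0$ for $|\xi|\le A\delta$. The positive part $H_+$ has drift at least $-C|\xi|^{\kappa+\nu}$ for all $|\xi|\le r_2$. By Lemma 3(c), its drift is at least $\delta^\kappa/C_2$ for $|\xi|\le A\delta$.

For $A\delta\le r\le r_2$, take $U=\min(H_+,(Jr)^\kappa)$ with $J$ large. On $|\xi|\le r$ we have $U=H_+$, and Eq. (13) gives

$$\mathcal PH_+-\mathcal PU\le Ch^{\kappa+1}/(Jr).$$

On $|\xi|>r$ the drift of $U$ is at least $-(Jr)^\kappa$. Equations (15) and (16) now yield

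$$(Jr)^\kappa\,\Pi(|\xi|>r)\ge\frac{\delta^\kappa}{2C_2}-C\int_{|\xi|\le r}\Big(|\xi|^{\kappa+\nu}+\frac{h^{\kappa+1}}{Jr}\Big)d\Pi\ge\delta^\kappa\Big(\frac1{2C_2}-Cr^\nu-\frac CJ\Big).$$

Choose $J$ large and $r_0$ small. Monotonicity in $r$ covers $\delta\le r\le A\delta$. Finally, $\mathbb P(X>r)\ge\mathbb P(z\in K)\,\Pi(|\xi|>r)$. ∎

### D. The probability of an amplifying cycle

Let $0<c<2$. The solution of Eq. (4) with $a\equiv1$ and initial state $(1,0)$ is

$$Y(s)=e^{-cs/2}\,\frac{\sin(s\sin\varphi+\varphi)}{\sin\varphi}.$$

Its first zero is $T_*=(\pi-\varphi)/\sin\varphi$, where $\dot Y=-e^{-cT_*/2}$. Up to an overall sign, every solution of Eq. (4) alternates between two stages.

In the *rising* stage, $y\ge0$ and $\dot y>0$. The amplitude $N_r=cy+\dot y$ obeys

$$\dot N_r=-ay.\tag{17}$$

In the *falling* stage, $y>0$ and $\dot y\le0$. Write $(y,\dot y)=N_f\,(Y(s),\dot Y(s))$ with $0\le s<T_*$. Using $Y^2+cY\dot Y+\dot Y^2=e^{-cs}$, we find

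$$\frac{d\ln N_f}{dt}=-(1-a)e^{cs}Y|\dot Y|,\qquad\frac{ds}{dt}=1-(1-a)e^{cs}Y^2.\tag{18}$$

Here $Y|\dot Y|$ is comparable to $s(T_*-s)$, and $Y^2$ to $(T_*-s)^2$.

Both amplitudes are comparable to $|u|$ and are nonincreasing. At the end of a rising stage $N_f=N_r/c$. At the end of a falling stage $N_r=e^{-cT_*/2}N_f$.

A *cycle* starts on the ray $s=t_*:=T_*/2$ and ends on first reaching the opposite ray. It multiplies $N_f$ by

$$e^{\Gamma-L},\tag{19}$$

where the *loss* $L\ge0$ is the total decrease of $\ln N_r$ and $\ln N_f$ within the stages. A small loss requires a long stay in the dead zone, which we estimate first.

Let $S_w(T)$ be the supremum, over initial states and phases, of the probability that the solution of

$$\ddot x+\gamma\dot x=F+\sigma\dot W\tag{20}$$

stays in $|x|\le w$ for a time $T$.

**Lemma 4.** *We have $0<\beta<\infty$, and the following hold for each $\eta>0$.*

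*(a) For some $w>1$, $S_w(T)\le Ce^{-(\beta-\eta)T}$.*

*(b) There is a compact $K'\subset\{|x|<1\}$ with this property. From any given compact subset of that strip, and at any phase, the drive stays in the strip until some deterministic time in $[T,T+C]$ and ends in $K'$, with probability at least $e^{-(\beta+\eta)T}/C$.*

*Proof.* Changing the phase costs at most one period. So it suffices to study the supremum $S(n)$ for $n$ periods starting at phase zero. This sequence is submultiplicative. It therefore has a decay rate $\beta(w)$, and $S(n)\ge\varrho^n$ with $\varrho=e^{-\beta(w)P}$. The rate is finite by Lemma 1. It is positive because the variance of $x$ in Eq. (20) grows without bound. Also $\beta(1)=\beta$.

The survival event is jointly convex in the initial state, the noise path and $w$. Log-concavity of Gaussian measures [22] makes $S(n)$ log-concave in $w$. Hence $\beta(w)$ is convex, and so continuous. This proves (a).

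For (b), take $w<1$ with $\beta(w)<\beta+\eta/2$. Let $K_R=\{|x|\le w,\ |v|\le R\}$, and let $S^R(n)$ be the survival supremum for paths starting and ending in $K_R$. Fix $R$ so large that survival for one period from $|v|>R$ has probability at most $\varrho/4$. Then

$$S(n+1)\le S^R(n)+\varrho S(n)/4.$$

For infinitely many $n$ we have $S(n+1)\ge\varrho S(n)/2$. For each such $n$, some starting point in $K_R$ survives and ends in $K_R$ with probability at least $\varrho^{n+1}/8$.

Two solutions of Eq. (20) with the same noise stay within $C$ times their initial distance forever. So the same bound holds on a ball around that point, of radius independent of $n$, if we widen the strip to $(1+w)/2$ and replace $K_R$ by

$$K'=\{|x|\le(1+w)/2,\ |v|\le R+1\}.$$

By Lemma 1, the drive goes from $K'$ to this ball in one period, inside the dead zone, with probability at least $1/C$. Fix $n$ so large that $\varrho^{n+1}/(8C)\ge e^{-(\beta+\eta)(n+1)P}$. Steer to $K'$ at phase zero and repeat this block. ∎

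**Lemma 5.** *Let $\mu=1/2+\beta/c$ and $\eta>0$. For small $\ell$, uniformly for $c$ in compact subsets of $(0,2)$ and in the pump phase:*

*(a) From any drive state, a cycle is completed with $L\le\ell$ with probability at most $\ell^{\mu-\eta}$.*

*(b) From $K_0=\{2\le x\le4,\ |v|\le1\}$, a cycle is completed with $L\le\ell$, and ends with the drive in $K_0$, with probability at least $\ell^{\mu+\eta}$.*

*Proof.* Put $T_\ell=c^{-1}\ln(1/\ell)$, and start the cycle at time zero.

(a) Suppose $L\le\ell$. In the initial falling stage $s$ stays above $t_*/2$, because descending that far would cost a loss bounded below. In this range, Eq. (18) gives $|\dot s-1|\le C|d\ln N_f/dt|$. Hence $s=t_*+t+O(\ell)$, and $y$ vanishes at time $t_*+O(\ell)$. Equation (18) also gives

$$\int_0^{t_*}(1-a)(t_*-t)\,dt\le C\ell.$$

So $a=0$ for a total time at most $C\sqrt\ell$ before $t_*$.

In the following rising stage, measure time from its start and normalize $\dot y(0)=1$. By Eq. (17), $\int ay\,dt\le\ell$ and $N_r\ge1/2$. The latter gives $y\ge(1-e^{-ct})/(2c)$, so $a=1$ for a total time at most $C\sqrt\ell$. Moreover,

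$$e^{ct}\dot y(t)=1-\int_0^te^{ct'}ay\,dt'\ge1-\ell e^{ct},$$

so this stage lasts at least $T_\ell$.

Returning to the cycle's clock, outside a set of times of measure $C\sqrt\ell$ we have

$$|x|>1\ \text{ on }[0,t_*],\qquad|x|\le1\ \text{ on }[t_*,t_*+T_\ell].\tag{21}$$

Next we bound the velocity. Except with probability smaller than every power of $\ell$, the term $\zeta$ in Eq. (5) is at most $\ell^{-\eta}$ on $[0,t_*+T_\ell]$. By Eq. (21), $|x|\le1$ at two times in $[t_*,t_*+1]$ that are at least $1/2$ apart. A nonzero solution of $\ddot x+\gamma\dot x+x=0$ cannot vanish at two such times. By compactness, $|z_0|\le C\ell^{-\eta}$, and then $|v|\le C\ell^{-\eta}$ throughout. Thus Eq. (21) implies

$$\big||x(t_*)|-1\big|\le C\ell^{1/2-\eta},\qquad|x|\le1+C\ell^{1/2-\eta}\ \text{ on }[t_*,t_*+T_\ell].$$

The first event has probability at most $C\ell^{1/2-\eta}$, by the density bound. On the second, $x$ differs by at most $CT_\ell\ell^{1/2-\eta}\to0$ from the solution of Eq. (20) with the same noise and the same state at $t_*$. The Markov property and Lemma 4(a) bound the total probability by

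$$C\ell^{1/2-\eta}S_w(T_\ell)\le C\ell^{1/2-\eta+(\beta-\eta)/c}.$$

Renaming $\eta$ gives (a).

(b) We prescribe four consecutive pieces of the drive path.

1. Keep $x>1$ until $t_*$, and arrive with $z(t_*)\in[1,1+\sqrt\ell]\times[-2,-1]$. This has probability at least $\sqrt\ell/C$, by Lemma 1 applied to paths whose final segment is strictly decreasing. There is no loss, and $y(t_*)=0$.
2. Continue into the dead zone at speed at least $1/2$, and settle in a fixed compact part of it. This has probability at least $1/C$. Conduction lasts at most $2\sqrt\ell$, while $|y|=O(\sqrt\ell)$ relative to the amplitude. The loss is $O(\ell)$.
3. Stay in the dead zone for at least $T_\ell$, ending in $K'$. By Lemma 4(b), this has probability at least $\ell^{(\beta+\eta)/c}/C$. There is no loss, and at the end $|\dot y/y|\le C\ell$.
4. Cross $x=1$ once, reach $K_0$ within time $t_*/2$ of the crossing, and stay there for a time $T_*$. This has probability at least $1/C$. The rising stage ends within $O(\ell)$ of the crossing, with loss $O(\ell)$. The cycle ends a time $t_*$ later, with no further loss.

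Multiply these probabilities, replace $\ell$ by $\ell/C$, and rename $\eta$. ∎

### E. Tuning the exponent

*Proof of Theorem 2.*

*Continuity.* The conditions $q<\kappa$ and $q>\kappa$ are equivalent to $\rho(q)<1$ and $\rho(q)>1$. Both persist under small changes of $c$, by Lemma 2.

*Positivity.* If $\kappa>0$, Jensen's inequality gives $q\lambda\le\Lambda(q)<0$ for small $q$.

Conversely, suppose $\lambda<0$. A fixed initial time interval changes $\ln\|\Phi_t\|$ by a bounded amount. Convergence of the drive in total variation therefore gives

$$\sup_{z\in K}\mathbb P_z\big(\ln\|\Phi_t\|>\lambda t/2\text{ for some }t\ge T\big)\to0\qquad(T\to\infty).$$

Since $\tau_n\ge nP$ and $\mathbb E\tau_n^2\le Cn^2$, some $n$ satisfies $\sup_K\mathbb E_z\ln\|M_n\|<0$. Expanding in $q$ gives $p_n^+<1$ for small $q$, so $\kappa>0$.

*Strong coupling.* For $c_*\le c<2$ we have $\Gamma\le0$, so Eq. (19) bounds $\|\Phi_t\|$ uniformly in time. For $c\ge1$, the quadratic form $(cy+\dot y)^2+\dot y^2$ has derivative

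$$-2acy^2-4ay\dot y-2c\dot y^2\le0,$$

with the same consequence. By Eq. (11), $\kappa=\infty$ for all $c\ge c_*$.

*Upper bound on $\kappa$.* Let $c<c_*$, and take a small $\ell<\Gamma$. Steer the drive to $K_0$ and apply Lemma 5(b) to $n$ consecutive cycles. With probability at least $\ell^{n(\mu+\eta)}/C$, the amplification reaches $e^{n(\Gamma-\ell)}/C$. Equation (11) then gives

$$\kappa\le\frac{(\mu+\eta)\ln(1/\ell)}{\Gamma-\ell}<\infty.\tag{22}$$

As $c\uparrow c_*$, the choice $\ell=\eta\Gamma$ gives the upper half of Eq. (8), since $\eta$ is arbitrary.

*Lower bound on $\kappa$.* For large $q$, apply Lemma 5(a) with $\ell=q^{\eta-1}$. Uniformly in the drive state and phase,

$$\mathbb E\big[e^{-qL};\ \text{cycle completed}\big]\le\ell^{\mu-\eta}+e^{-q^\eta}\le2q^{-(1-\eta)(\mu-\eta)}.$$

During any cycle, completed or not, $|u|$ is at most $C$ times its value at the start. The same holds before the first cycle. By the strong Markov property,

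$$\mathbb E_0\sup_t\|\Phi_t\|^q\le C^q\sum_{n\ge0}\Big(2e^{q\Gamma}q^{-(1-\eta)(\mu-\eta)}\Big)^n.$$

Take $q=(1-2\eta)(\mu-\eta)\,\Gamma^{-1}\ln(1/\Gamma)$. For small $\Gamma$ we have $q\ge1/\Gamma$, so the ratio of this series is at most $2\Gamma^{\eta(\mu-\eta)}<1$. Equation (11) gives $\kappa\ge q$. Letting $\Gamma\to0$ and then $\eta\to0$ proves Eq. (8). ∎

## IV. Conclusion

In the diode circuit with a noisy pump, the tunable power law follows from the equations, with nonlinear saturation and component mismatch included. Its exponent varies continuously and becomes infinite at a coupling that does not depend on the amplitude, frequency or noise level of the pump.

The two terms in Eq. (8) have separate origins. A nearly lossless cycle must switch the diodes off within a window of width $\sqrt\ell$, which contributes $1/2$. It must then keep them off for a time $c^{-1}\ln(1/\ell)$, which contributes $\beta/c$. The tolerable loss $\ell$ shrinks with the distance to the threshold, and this produces the logarithm.

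In this model, every coupling between $0.8$ and $\epsilon_*\approx2.76$ with $\lambda<0$ still gives a power law. The high-quality synchronization reported there in Ref. [6] may therefore reflect a tail too steep to sample. We expect that adding broadband noise to the generator would make more of this range observable.

The proofs require $\sigma>0$, and their constants depend on $\sigma$. They do not treat a strictly noise-free drive, evaluate the three measured exponents, or show that $\kappa$ is monotone in the coupling.
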